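\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\name}[1]{{\bf #1}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ind}{\mathrm{in}}
\newcommand{\outd}{\mathrm{out}}

\begin{document}
\title[Quasi-symmetric functions and oriented trees]{Quasi-symmetric functions that distinguish all oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasebe and Tsujie asked whether an oriented tree is determined by the generating function of its $P$-partitions, and Alexandersson and Sulzgruber asked the same of the chromatic quasi-symmetric function. Both are analogues of Stanley's tree isomorphism problem, and both have been answered only for special families of trees.

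We prove weighted forms of the two statements for all oriented trees. The chromatic quasi-symmetric function is a complete invariant when the two sides of the bipartition have weights $1$ and $2$. The $P$-partition generating function is a complete invariant when the vertices have weights $1,2,3$ according to their rank modulo $3$. More generally, each function determines the underlying weighted tree whenever adjacent vertices have different weights. We also show that a tree with alternating signs is determined, up to orientation, by the weak quasi-symmetric function of its signed $P$-partitions. The unweighted problems remain open.
\end{abstract}

\subjclass[2020]{05E05, 05C05, 05C60, 06A07, 16T30}
\keywords{quasi-symmetric function, oriented tree, $P$-partition, chromatic quasi-symmetric function, signed $P$-partition, weak quasi-symmetric function}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:int}
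This paper shows that an arbitrary oriented tree can be recovered from a single quasi-symmetric function, once its vertices are given small canonical weights.

\subsection{Trees and their various generating functions}

A basic question about a map into the Hopf algebra $\QSym$ of quasi-symmetric functions is how much it forgets. The oldest such map sends a poset to the generating function of its $P$-partitions~\cite{St72,Ge84}. It factors through the Malvenuto--Reutenauer algebra~\cite{MR95}. Guo, Thibon and Yu~\cite{GTY} extended it to signed labeled posets, with values in the weak quasi-symmetric functions.

Trees are the standard test for this question. Stanley~\cite{St95} asked whether the chromatic symmetric function distinguishes trees, and this is still unknown; see~\cite{OT26} for recent progress. For oriented trees the problem has two quasi-symmetric forms. Hasebe and Tsujie~\cite[Problem~6.1]{HT17} posed it for $P$-partitions. Alexandersson and Sulzgruber~\cite{AS21} posed it for the chromatic quasi-symmetric function of Shareshian--Wachs~\cite{SW16} and Ellzey~\cite{El17}. Aval, Djenabou and McNamara~\cite{ADM23} conjectured that both answers are positive and checked this up to $11$ vertices.

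The known results restrict the shape of the tree. The $P$-partition generating function distinguishes rooted trees~\cite{HT17,Zh20} and, more generally, series-parallel posets~\cite{LW21}. A finer invariant, the quasi-symmetric $B$-polynomial, distinguishes oriented paths and certain oriented caterpillars~\cite{NS22}.

Both generating functions have vertex-weighted versions, in which a vertex of weight $a$ contributes $x_i^a$ in place of $x_i$~\cite{AS21,CS20}. We prove the following statements, with no restriction on the tree or its orientation.
\begin{enumerate}[(A)]
\item With weights $1$ and $2$ on the two sides of the bipartition, the chromatic quasi-symmetric function determines the oriented tree.
\item With weights $1,2,3$ given by the rank modulo $3$, the $P$-partition generating function determines the oriented tree.
\item With any weights that differ on adjacent vertices, each of the two functions determines the underlying weighted tree.
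\item With alternating signs, the weak quasi-symmetric function of~\cite{GTY} determines the underlying signed tree.
\end{enumerate}
Weights alone do not force such results. The paths with weights $1,2,1,3,2$ and $1,3,2,1,2$ have the same weighted chromatic \emph{symmetric} function~\cite{LS19,CS20}, so the symmetric analogue of (C) is false. We do not prove the conjectures of~\cite{ADM23} themselves, which concern constant weights. Our argument needs adjacent weights to be different.

\subsection{Outline of the paper}

Rooted trees are usually recovered by unique factorization: one extracts a product of irreducible polynomials, one for each branch at the root~\cite{CG91,HT17,LoW22}. For an unrooted tree one only obtains a sum of such products over the possible roots. Our method singles out one root by pruning leaves, one weight at a time.

Section~\ref{sec:gf} introduces the generating functions and states the main result (Theorem~\ref{thm:main}), which gives (A) and (C). Statements (B) and (D) are derived from it in Corollaries~\ref{coro:three} and~\ref{coro:signed}.

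In Section~\ref{sec:prune} we sum over all ways of pruning a tree in a fixed number of rounds. For the right number of rounds one vertex always survives, and the sum factors over the branches at that vertex (Proposition~\ref{prop:factor}). The factors are irreducible and determine the branches. This yields a general reconstruction criterion (Theorem~\ref{thm:criterion}).

It remains to extract these sums from the generating functions. Section~\ref{sec:chrom} does so for the chromatic quasi-symmetric function by expanding at $t=1$. Section~\ref{sec:greene} does so for $P$-partitions by means of an identity of Greene~\cite{Gr92}.

\smallskip
\noindent
{\bf Notations.} We work over a field $\bfk$ of characteristic zero. The set of positive integers is $\PP$, and $[n]=\{1,\ldots,n\}$. For a composition $\alpha=(\alpha_1,\ldots,\alpha_k)$, let $M_\alpha=\sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k}$. Trees are finite and nonempty. A leaf is a vertex of degree one, so a one-vertex tree has no leaves.

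\section{Generating functions of weighted trees}\label{sec:gf}

In this section we define the generating functions, reduce them in part to a sum of words, and state the main theorem.

\subsection{Weighted $P$-partitions and colorings}

An \name{oriented forest} $F$ is a forest with a direction $u\to v$ on each edge. It is the Hasse diagram of a poset in which $u\to v$ means that $v$ covers $u$. A \name{weighting} is a map $w$ from the vertices to $\PP$. It is \name{proper} if adjacent vertices have different weights. From now on all forests are properly weighted, and subforests inherit directions and weights.

The \name{$P$-partition generating function} and the \name{chromatic quasi-symmetric function} of $F$ are
\[
K_F:=\sum_{f}\ \prod_{v\in F}x_{f(v)}^{w(v)}\in\QSym,\qquad
X_F:=\sum_{\kappa}t^{\asc(\kappa)}\prod_{v\in F}x_{\kappa(v)}^{w(v)}\in\QSym[t].
\]
Here $f$ runs over the maps $F\to\PP$ with $f(u)\leq f(v)$ for all $u\to v$. The map $\kappa$ runs over the proper colorings $F\to\PP$, and $\asc(\kappa)$ is the number of edges $u\to v$ with $\kappa(u)<\kappa(v)$.

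The \name{word sum} of $F$ is the element of the free algebra $\bfk\langle\PP\rangle$ given by
\[
W(F):=\sum_{(v_1,\ldots,v_n)}w(v_1)\,w(v_2)\cdots w(v_n),
\]
where the sum is over the linear extensions of $F$ and each summand is a word of length $n$.

\begin{lemma}\label{lem:top}
For an oriented tree $T$, each of $K_T$ and $X_T$ determines $W(T)$, and hence the multiset of weights of $T$.
\end{lemma}
\begin{proof}
Let $T$ have $n$ vertices. In the expansion of either function in the $M_\alpha$, the longest compositions have $n$ parts and come from injective maps. For such an $\alpha$, the coefficient of $M_\alpha$ in $K_T$ and that of $t^{n-1}M_\alpha$ in $X_T$ both count the linear extensions whose word is $\alpha$.
\end{proof}

\subsection{Signed $P$-partitions}

We recall the definitions of~\cite[Section~5.1]{GTY}. Let $P$ be a poset labeled by nonzero integers with distinct absolute values. A \name{signed $P$-partition} is an order-preserving map $f:P\to\PP$ such that $f(i)<f(j)$ whenever $i<_Pj$ and $i>\max(0,j)$. Their generating function is the weak quasi-symmetric function
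\[
\Gamma(P):=\sum_f\ \prod_{i>0}x_{f(i)}\prod_{i<0}x_{f(i)}^{\varepsilon},
\]
where $\varepsilon+\varepsilon=\varepsilon$ and $\varepsilon+n=n$ for $n\in\PP$. It is a finite sum $\sum_\alpha c_\alpha M_\alpha$ over sequences $\alpha$ with parts in $\PP\cup\{\varepsilon\}$.

We say that a signed labeled oriented tree has \name{alternating signs} if every edge joins a positive and a negative vertex. We then give weight $1$ to the negative vertices and weight $2$ to the positive ones.

\begin{lemma}\label{lem:signed}
For oriented trees $T$ with alternating signs, $\Gamma(T)$ and $W(T)$ determine each other.
\end{lemma}
\begin{proof}
The signed $P$-partitions of $T$ are the order-preserving maps that are strict on each edge $u\to v$ with $u$ positive. Thus, within a fiber, no negative vertex lies above a positive one.

On the vector space spanned by the order ideals of $T$, let $A$ be the operator that adds one negative vertex in all possible ways. Let $B$ do the same with a positive vertex. The coefficients of $W(T)$ are the coefficients of $T$ in the images of $\emptyset$ under the words in $A$ and $B$. Since vertices of equal sign are not adjacent, $A^k/k!$ adds a set of $k$ negative vertices in all possible ways, and similarly for $B$. So $c_{(\alpha_1,\ldots,\alpha_l)}$ is the coefficient of $T$ in $U_{\alpha_l}\cdots U_{\alpha_1}\emptyset$, where
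\[
U_\varepsilon=e^A-1,\qquad U_k=\frac{B^k}{k!}\,e^A\quad(k\in\PP).
\]
Conversely, $A=\log(1+U_\varepsilon)$ and $B=U_1(1+U_\varepsilon)^{-1}$. These series do not depend on $T$, and they terminate because the operators are nilpotent.
\end{proof}

\subsection{The reconstruction theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T$ and $T'$ be properly weighted oriented trees.
\begin{enumerate}[\rm(a)]
\item\label{it:chrom} If all weights lie in $\{1,2\}$ and $X_T=X_{T'}$, then there is an isomorphism $T\to T'$ that preserves weights and directions.
\item\label{it:word} If $W(T)=W(T')$, then there is an isomorphism of the underlying unoriented trees that preserves weights. In particular this holds if $K_T=K_{T'}$ or $X_T=X_{T'}$.
\end{enumerate}
\end{theorem}

The last sentence follows from Lemma~\ref{lem:top}. After the preparations of Section~\ref{sec:prune}, part~\ref{it:chrom} is proved in Section~\ref{sec:chrom} and part~\ref{it:word} in Section~\ref{sec:greene}. Every tree has exactly two proper weightings by $1$ and $2$, so part~\ref{it:chrom} applies to all oriented trees.

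An oriented tree has a unique \name{rank function} $\rk$ with minimum $0$ such that $\rk(v)=\rk(u)+1$ for all $u\to v$.

\begin{coro}\label{coro:three}
Give each vertex $v$ of an oriented tree the weight $w(v)\in\{1,2,3\}$ with $w(v)\equiv\rk(v)+1\pmod 3$. Two oriented trees $T$ and $T'$ are isomorphic if and only if $K_T=K_{T'}$.
\end{coro}
\begin{proof}
The weighting is proper and is preserved by isomorphisms of oriented trees. An edge $uv$ is directed from $u$ to $v$ exactly when $w(v)\equiv w(u)+1\pmod 3$. Hence the isomorphism given by Theorem~\ref{thm:main}\ref{it:word} preserves directions.
\end{proof}

Lemma~\ref{lem:signed} and Theorem~\ref{thm:main}\ref{it:word} also give

\begin{coro}\label{coro:signed}
Let $T$ and $T'$ be oriented trees with alternating signs. If $\Gamma(T)=\Gamma(T')$, then there is a sign-preserving isomorphism of the underlying unoriented trees.
\end{coro}

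The next example shows that a word sum in two letters need not determine the orientation. So Corollary~\ref{coro:signed} cannot be improved in this respect.

\begin{exam}
Let $Z_n$ be the path $v_1\to v_2\leftarrow v_3\to v_4\leftarrow\cdots$ on $n$ vertices, with weights $1,2,1,2,\ldots$. Obtain $T$ from $Z_6$ by reversing the edge $v_2v_3$, and $T'$ by reversing the edge $v_4v_5$. The word sums for the two directions of an edge add up to the word sum with that edge deleted. Therefore
\[
W(T)=W(Z_2\sqcup Z_4)-W(Z_6)=W(T').
\]
The unique directed path with three edges starts at a leaf in $T$ but not in $T'$, so the two oriented trees are not isomorphic.
\end{exam}

\section{Pruning and unique factorization}\label{sec:prune}

The goal of this section is a reconstruction criterion that does not refer to any generating function. We fix $m\in\PP$ and assume that all weights lie in $[m]$. For $s\in\PP$, let $c_s\in[m]$ be the residue of $s$ modulo $m$.

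\subsection{The polynomial of a branch}

\begin{defn}
A \name{branch} is a properly weighted, unoriented rooted tree $V$ together with a map $\theta$ from its vertices to $\bfk\setminus\{0\}$. Isomorphisms of branches preserve the root, the weights and $\theta$. The \name{subbranches} of $V$ are the components left by deleting the root, each rooted at a child of the root.

For $N\geq0$, an \name{$N$-schedule} of $V$ is a map $s:V\to[N]$ such that $c_{s(v)}=w(v)$ for all $v$, and $s(u)<s(v)$ whenever $u$ is a child of $v$.
\end{defn}

For a branch $V$ with root $v$, define elements of $\bfk[y_1,\ldots,y_N,z_1,\ldots,z_m]$ by
\begin{equation}\label{eq:G}
S_V:=\sum_{s}\ \prod_{u\in V}y_{s(u)},\qquad
G_V:=S_V+\theta(v)\,z_{w(v)}\prod_{U}G_U,
\end{equation}
where $s$ runs over the $N$-schedules and $U$ over the subbranches of $V$. Setting $y_N=0$ gives the corresponding polynomials for $N-1$. A schedule restricts to each subbranch, so $S_V\neq0$ implies $S_U\neq0$. By the \name{$z$-degree} we mean the total degree in $z_1,\ldots,z_m$.

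\begin{lemma}\label{lem:irred}
If $S_V\neq0$, then $G_V$ is irreducible.
\end{lemma}
\begin{proof}
We use induction on the number of vertices of $V$, for all $N$ at once. Suppose that $G_V=AB$.

The part of $G_V$ of highest $z$-degree is $\prod_{u\in V}\theta(u)z_{w(u)}$. So the parts of $A$ and $B$ of highest $z$-degree are scalar multiples of monomials in the $z_j$. Consequently, a factor of $z$-degree zero is a scalar, and the $z$-degrees of $A$ and $B$ do not change when some of the $y_s$ are set to zero. We may therefore assume that $N$ is the least integer for which $V$ has an $N$-schedule.

Let $v$ be the root, let $i=w(v)$, and let a superscript $\circ$ denote the substitution $y_N=0$. A schedule takes its largest value at $v$ and nowhere else, and this value is $N$ by minimality. Hence
\[
S_V=y_N\prod_U S_U^\circ,\qquad S_U^\circ\neq0\ \text{ for all subbranches }U.
\]

First set $z_i=0$. Then $AB$ becomes $S_V$, which is free of the $z_j$ and has degree one in $y_N$. So one of the two factors, say $B$, becomes a nonzero polynomial in $y_1,\ldots,y_{N-1}$ alone. In particular,
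\begin{equation}\label{eq:free}
B^\circ|_{z_i=0}\ \text{ is nonzero and has $z$-degree zero.}
\end{equation}

Next set $y_N=0$ instead. This gives $A^\circ B^\circ=\theta(v)z_i\prod_UG_U^\circ$, and each $G_U^\circ$ is irreducible by the induction hypothesis. So $B^\circ$ is a scalar times a product of some of the factors $z_i$ and $G_U^\circ$. The factor $z_i$ is excluded by Eq.~\eqref{eq:free}. If $U$ has root $u$, then the part of $G_U^\circ$ of $z$-degree one is
\[
\theta(u)\,z_{w(u)}\prod_{U'}S_{U'}^\circ\neq0,
\]
where $U'$ runs over the subbranches of $U$. Since the weighting is proper, $w(u)\neq i$, and this part survives the substitution $z_i=0$. So the factor $G_U^\circ$ is also excluded by Eq.~\eqref{eq:free}. Thus $B^\circ$ is a scalar. Then $B$ has $z$-degree zero and is a scalar.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $V$ and $V'$ be branches with $S_V\neq0$ and $S_{V'}\neq0$. If $G_V=\lambda G_{V'}$ for some $\lambda\in\bfk$, then $V$ and $V'$ are isomorphic.
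\end{lemma}
\begin{proof}
Let $v$ and $v'$ be the roots. Separating the terms of $z$-degree zero from the others gives $S_V=\lambda S_{V'}$ and
\begin{equation}\label{eq:children}
\theta(v)z_{w(v)}\prod_UG_U=\lambda\,\theta(v')z_{w(v')}\prod_{U'}G_{U'},
\end{equation}
where $U$ and $U'$ run over the subbranches of $V$ and $V'$. By Lemma~\ref{lem:irred}, the $G_U$ and $G_{U'}$ are irreducible. None of them is a multiple of a variable $z_j$, because $S_U$ and $S_{U'}$ are nonzero. By unique factorization, $w(v)=w(v')$, and the subbranches can be matched so that their polynomials agree up to scalars. By induction on the number of vertices, matched subbranches are isomorphic.

So $V$ and $V'$ are isomorphic as weighted rooted trees. It follows that $S_V=S_{V'}$ and $\lambda=1$. Eq.~\eqref{eq:children} now gives $\theta(v)=\theta(v')$.
\end{proof}

\subsection{Pruning an oriented tree}

For a leaf $v$ of an oriented tree $T$, put $\epsilon(v)=1$ if its edge points to $v$, and $\epsilon(v)=-1$ otherwise. On the vector space spanned by the isomorphism classes of properly weighted oriented trees, define linear operators
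\[
D_i\,T:=\sum_{v\text{ a leaf of weight }i}\epsilon(v)\,(T-v),\qquad i\in[m].
\]
These are components of the edge-cutting cobracket of Sinha and Walter~\cite{SiW11}. For a finite sequence $\mathbf i=(i_1,\ldots,i_k)$ in $[m]$, possibly empty, write $D_{\mathbf i}=D_{i_k}\cdots D_{i_1}$.

Fix a nonzero scalar $\eta(i,j)$ for each ordered pair of distinct weights, and define a linear form by
\[
\gamma_\eta(T):=\prod_{u\to v}\eta\big(w(u),w(v)\big).
\]
If a root $r$ of $T$ is chosen, then each vertex $v\neq r$ has a parent $p$, and we set
\begin{equation}\label{eq:theta}
\theta(v):=\begin{cases}
\ \ \eta(w(p),w(v)),&\text{if } p\to v,\\
-\eta(w(v),w(p)),&\text{if } v\to p.
\end{cases}
\end{equation}
This turns the components of $T-r$ into branches, the \name{branches of $T$ at $r$}.

Let $\widehat\gamma_\eta$ be the linear map with $\widehat\gamma_\eta(T)=\gamma_\eta(T)\prod_{v\in T}z_{w(v)}$. The \name{pruning polynomial} of $T$ is
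\[
\Phi_N(T):=\widehat\gamma_\eta\big(e^{y_ND_{c_N}}\cdots e^{y_2D_{c_2}}e^{y_1D_{c_1}}\,T\big).
\]
An \name{$N$-pruning} of $T$ is a chain of subtrees $T=B_0\supseteq B_1\supseteq\cdots\supseteq B_N$ in which each $B_{s-1}\setminus B_s$ is a set of leaves of $B_{s-1}$ of weight $c_s$.

\begin{prop}\label{prop:factor}
Suppose that a vertex $r$ lies in $B_N$ for every $N$-pruning of $T$. Then
\[
\Phi_N(T)=\pm\, z_{w(r)}\prod_VG_V,
\]
where $V$ runs over the branches of $T$ at $r$.
\end{prop}
\begin{proof}
Since the weighting is proper, deleting a leaf of weight $i$ does not change the degree of any other vertex of weight $i$. So $D_i^k/k!$ deletes each set of $k$ leaves of weight $i$ exactly once. Therefore
\begin{equation}\label{eq:prunings}
\Phi_N(T)=\sum_{N\text{-prunings}}\widehat\gamma_\eta(B_N)\prod_{s=1}^N\ \prod_{v\in B_{s-1}\setminus B_s}\epsilon(v)\,y_s .
\end{equation}

Root $T$ at $r$. In a subtree containing $r$, a vertex $v\neq r$ is a leaf exactly when none of its children is present. By hypothesis no $N$-pruning deletes $r$. So an $N$-pruning amounts to a subtree $B=B_N$ containing $r$, together with an $N$-schedule of each component of $T-B$ that records when each vertex is deleted.

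The sign $\epsilon(v)$ of a deleted vertex depends only on the edge joining $v$ to its parent, and we use this edge to define $\epsilon(v)$ for all $v\neq r$. Let $\sigma=\prod_{v\neq r}\epsilon(v)$. By Eq.~\eqref{eq:theta},
\[
\gamma_\eta(B)\prod_{v\notin B}\epsilon(v)=\sigma\prod_{v\in B-r}\theta(v).
\]
Thus Eq.~\eqref{eq:prunings} becomes
\[
\Phi_N(T)=\sigma z_{w(r)}\sum_{B\ni r}\ \prod_{v\in B-r}\theta(v)z_{w(v)}\prod_{C}S_C,
\]
where $C$ runs over the components of $T-B$. The sum is the expansion of $\prod_VG_V$ by the recursion in Eq.~\eqref{eq:G}.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $T$ and $T'$ be properly weighted oriented trees with the same multiset of weights. Suppose that
\[
\gamma_\eta(D_{\mathbf i}\,T)=\gamma_\eta(D_{\mathbf i}\,T')\quad\text{for all finite sequences }\mathbf i\text{ in }[m].
\]
Then there are roots $r\in T$ and $r'\in T'$ and an isomorphism of the underlying rooted unoriented trees that preserves the weights and the map $\theta$.
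\end{theorem}
\begin{proof}
All trees occurring in $D_{\mathbf i}T$ or $D_{\mathbf i}T'$ have the same multiset of weights. So the hypothesis gives $\Phi_N(T)=\Phi_N(T')$ for every $N$.

Put $T_0=T$, and obtain $T_s$ from $T_{s-1}$ by deleting \emph{all} leaves of weight $c_s$. Two adjacent leaves have different weights, so each $T_s$ is a nonempty tree. A tree with at least two vertices loses a vertex within $m$ steps, so $T_s$ is eventually a single vertex. Define $T'_s$ in the same way. Let $N$ be the least integer for which $T_N$ or $T'_N$ is a single vertex. By symmetry we may assume that $T_N=\{r\}$. Choose any $r'\in T'_N$.

We claim that $B_s\supseteq T_s$ for every $N$-pruning of $T$ and every $s\leq N$. This is clear for $s=0$. Suppose that $1\leq s\leq N$ and $B_{s-1}\supseteq T_{s-1}$. By the choice of $N$, the tree $T_{s-1}$ has at least two vertices. So a leaf of $B_{s-1}$ that lies in $T_{s-1}$ is a leaf of $T_{s-1}$, and if its weight is $c_s$ then it is not in $T_s$. This proves the claim, and the same argument applies to $T'$.

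Proposition~\ref{prop:factor} therefore applies to both $r$ and $r'$, and gives
\begin{equation}\label{eq:products}
z_{w(r)}\prod_VG_V=\pm\,z_{w(r')}\prod_{V'}G_{V'},
\end{equation}
where $V$ and $V'$ run over the branches at $r$ and $r'$. The pruning $T_0\supseteq\cdots\supseteq T_N$ provides an $N$-schedule of every $V$, so every $S_V$ is nonzero. The parts of $z$-degree one in Eq.~\eqref{eq:products} read
\[
z_{w(r)}\prod_VS_V=\pm\, z_{w(r')}\prod_{V'}S_{V'}.
\]
Hence $w(r)=w(r')$, and every $S_{V'}$ is nonzero as well.

By Lemma~\ref{lem:irred}, both sides of Eq.~\eqref{eq:products} are factorizations into irreducibles. So the branches at $r$ and $r'$ can be matched so that their polynomials agree up to scalars. By Lemma~\ref{lem:unique}, matched branches are isomorphic.
\end{proof}

\section{Ascents and the chromatic quasi-symmetric function}\label{sec:chrom}

In this section we prove Theorem~\ref{thm:main}\ref{it:chrom}. All weights lie in $\{1,2\}$, and we extend $T\mapsto X_T$ linearly.

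For $a\in\PP$, let $R_a$ be the $\bfk[t]$-linear operator on $\QSym[t]$ that deletes the last part of the index of $M_\alpha$ if this part equals $a$, and sends $M_\alpha$ to zero otherwise. Define $L_a$ in the same way with the first part. Put
\[
\Delta_1:=R_1-L_1,\qquad \Delta_2:=R_2-L_2-\tfrac12\big(R_1^2-L_1^2\big).
\]
Let $\mathcal N$ be the $\bfk[t]$-span of the $X_F$ for the forests $F$ with at least two components.

\begin{lemma}\label{lem:Delta}
Let $i\in\{1,2\}$. Then $\Delta_i\mathcal N\subseteq\mathcal N$, and for every oriented tree $T$,
\[
\Delta_iX_T\equiv(t-1)\,X_{D_iT}\pmod{\mathcal N}.
\]
\end{lemma}
\begin{proof}
For a set $I$ of vertices of a forest $F$, let $\ind(I)$ and $\outd(I)$ be the sums of their indegrees and outdegrees. Splitting off the vertices with the largest or the smallest color gives
\[
R_aX_F=\sum_It^{\ind(I)}X_{F-I},\qquad L_aX_F=\sum_It^{\outd(I)}X_{F-I},
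\]
where $I$ runs over the independent sets of total weight $a$. No two vertices of weight $1$ are adjacent. So the two-element sets contribute $\frac12R_1^2X_F$ to $R_2X_F$ and $\frac12L_1^2X_F$ to $L_2X_F$. It follows that
\[
\Delta_iX_F=\sum_{w(v)=i}\big(t^{\ind(v)}-t^{\outd(v)}\big)X_{F-v}.
\]
Isolated vertices contribute zero. Deleting any other vertex does not decrease the number of components, which proves the first statement. In a tree, deleting a vertex of degree at least two gives a term in $\mathcal N$, while a leaf $v$ has coefficient $\epsilon(v)(t-1)$. This proves the second.
\end{proof}

For $f\in\QSym[t]$, setting $x_1=\cdots=x_q=1$ and all other $x_j=0$ gives a polynomial in $q$ and $t$. Let $\xi(f)\in\bfk[t]$ be its coefficient of $q^1$. The map $\xi$ is $\bfk[t]$-linear.

\begin{lemma}\label{lem:xi}
We have $\xi(\mathcal N)=0$. For an oriented tree $T$ with $n$ vertices, $\xi(X_T)|_{t=1}=(-1)^{n-1}$.
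\end{lemma}
\begin{proof}
If $\alpha$ has $k\geq1$ parts, then $M_\alpha$ specializes to $\binom qk$, which is divisible by $q$. Since $X_F$ is the product of the functions of the components of $F$, every element of $\mathcal N$ specializes to a multiple of $q^2$. At $t=1$, the function $X_T$ specializes to the chromatic polynomial $q(q-1)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:chrom}]
Take $m=2$ and $\eta(1,2)=\eta(2,1)=-1$, so that $\gamma_\eta(T)=(-1)^{n-1}$ for a tree with $n$ vertices. By Lemmas~\ref{lem:Delta} and~\ref{lem:xi}, for $\mathbf i=(i_1,\ldots,i_k)$ we have
\[
\gamma_\eta(D_{\mathbf i}\,T)=\left.\frac{\xi(\Delta_{i_k}\cdots\Delta_{i_1}X_T)}{(t-1)^k}\right|_{t=1}.
\]
The right-hand side depends only on $X_T$, and so does the multiset of weights by Lemma~\ref{lem:top}. Hence Theorem~\ref{thm:criterion} applies to $T$ and $T'$. By Eq.~\eqref{eq:theta}, $\theta(v)=-1$ if the edge between $v$ and its parent points to $v$, and $\theta(v)=1$ otherwise. So an isomorphism that preserves $\theta$ preserves directions.
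\end{proof}

\section{Greene's identity and the word sum}\label{sec:greene}

In this section we prove Theorem~\ref{thm:main}\ref{it:word}. The weights lie in $[m]$ for an arbitrary $m$, and we take
\[
\eta(i,j):=\frac1{j-i}.
\]
We extend $T\mapsto W(T)$ linearly. Let $\mathcal M$ be the span of the $W(F)$ for the forests $F$ with at least two components. On words, let $R_i$ delete the last letter if it equals $i$ and give zero otherwise, and let $L_i$ do the same with the first letter. Put $\partial_i:=R_i-L_i$.

\begin{lemma}\label{lem:partial}
We have $\partial_i\mathcal M\subseteq\mathcal M$, and $\partial_iW(T)\equiv W(D_iT)\pmod{\mathcal M}$ for every oriented tree $T$.
\end{lemma}
\begin{proof}
A linear extension ends with a maximal vertex and begins with a minimal one. So
\[
\partial_iW(F)=\sum_{\substack{v\text{ maximal}\\ w(v)=i}}W(F-v)-\sum_{\substack{v\text{ minimal}\\ w(v)=i}}W(F-v).
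\]
Isolated vertices cancel, and we conclude as in the proof of Lemma~\ref{lem:Delta}.
\end{proof}

Attach a variable $a_v$ to each vertex of a nonempty oriented forest $F$, and let
\[
\Psi_F:=\sum_{(v_1,\ldots,v_n)}\ \prod_{j=1}^{n-1}\frac1{a_{v_{j+1}}-a_{v_j}},
\]
where the sum is over the linear extensions of $F$. The following evaluation is a case of Greene's identity~\cite{Gr92,BF09}. We include its short proof.

\begin{lemma}\label{lem:greene}
If $F$ is a tree, then $\Psi_F=\prod_{u\to v}(a_v-a_u)^{-1}$. Otherwise $\Psi_F=0$.
\end{lemma}
\begin{proof}
This is clear for one vertex. Otherwise choose a vertex $v$ of degree at most one, and fix a linear extension of $F-v$. Inserting $v$ between consecutive entries $b$ and $b'$ multiplies the corresponding summand by
\[
\frac{a_{b'}-a_b}{(a_v-a_b)(a_{b'}-a_v)}=\frac1{a_v-a_b}-\frac1{a_v-a_{b'}}.
\]
The right-hand side is also correct at the two ends if the missing term is omitted. So the sum over the allowed positions telescopes. It equals $(a_v-a_u)^{-1}$ if $u\to v$, it equals $(a_u-a_v)^{-1}$ if $v\to u$, and it is zero if $v$ is isolated. The lemma follows by induction.
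\end{proof}

\begin{lemma}\label{lem:gamma}
Let $Y$ be a linear combination of properly weighted oriented trees. If $W(Y)\in\mathcal M$, then $\gamma_\eta(Y)=0$.
\end{lemma}
\begin{proof}
By homogeneity, we may assume that every forest involved has $n_i$ vertices of weight $i$, for each $i$. Introduce variables $a_{i,1},\ldots,a_{i,n_i}$. For a word $u$ of length $n$ with $n_i$ letters $i$, put
\[
g(u):=\sum_{(b_1,\ldots,b_n)}\ \prod_{j=1}^{n-1}\frac1{b_{j+1}-b_j}.
\]
Here the sum is over the $\prod_in_i!$ orderings of the variables in which $b_j$ has first index $u_j$ for all $j$. Extend $g$ linearly. Then $g(W(F))$ is the sum of $\Psi_F$ over all bijective assignments of the variables $a_{i,l}$ to the vertices of weight $i$.

By Lemma~\ref{lem:greene}, this sum is zero if $F$ is disconnected, so $g(W(Y))=0$. If $F$ is a tree, then the denominators in Lemma~\ref{lem:greene} have the form $a_{j,l'}-a_{i,l}$ with $i\neq j$, because the weighting is proper. So the rational function $g(W(F))$ is regular at the point $a_{i,l}=i$, where its value is $\gamma_\eta(F)\prod_in_i!$. Evaluating $g(W(Y))=0$ at this point gives $\gamma_\eta(Y)=0$.
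\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:word}]
Suppose that $W(T)=W(T')$. Then $T$ and $T'$ have the same multiset of weights. By Lemma~\ref{lem:partial}, $W(D_{\mathbf i}T-D_{\mathbf i}T')$ lies in $\mathcal M$ for every $\mathbf i$. So $\gamma_\eta(D_{\mathbf i}T)=\gamma_\eta(D_{\mathbf i}T')$ by Lemma~\ref{lem:gamma}, and Theorem~\ref{thm:criterion} gives the isomorphism.
\end{proof}

\begin{remark}
For constant weights, deleting a leaf can create a new leaf of the same weight. A single operator $e^{yD_1}$ then reduces a tree to each of its vertices, and no root is singled out. This is where the method stops short of the unweighted conjectures. We also do not know whether $K_T$, with weights $1$ and $2$ on the two sides of the bipartition, determines the orientation of $T$.
\end{remark}

\end{document}
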